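\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\na}[1]{\mathsf{#1}}
\newcommand{\ax}[1]{(\mathsf{#1})}
\newcommand{\dash}{\text{-}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\High}{\mathrm{High}(\mathrm{CR},\mathrm{MLR})}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\title[Maximal randomness and universal martingales]%
{Maximal randomness, universal martingales, and weak K\"onig's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We settle two extremal problems that arise when convergence theorems are calibrated by algorithmic randomness. First, there is no maximal $K$-degree and no maximal $C$-degree. In fact, a single computable map strictly raises both degrees of every Martin-L\"of random sequence. Second, every null set is covered by a martingale that computes no completion of Peano arithmetic. We show that the class of oracles relative to which computable randomness implies Martin-L\"of randomness lies strictly between the sets of PA degree and the sets with the strong continuous covering property. As a consequence, Ville's converse to the martingale convergence theorem is strictly between weak weak K\"onig's lemma and weak K\"onig's lemma, and is incomparable with the dominated convergence theorem.
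\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be the coin-flipping measure on $2^\omega$. If $(f_n)$ is a sequence of nonnegative functions with $\sum_n \int f_n < \infty$, the monotone convergence theorem tells us that $\sum_n f_n(X)$ is finite for almost every $X$. If $M$ is a nonnegative martingale, Doob's theorem tells us that $M(X \rest n)$ has a finite limit for almost every $X$. The strength of such theorems is closely tied to the existence of random points. A form of the monotone convergence theorem is equivalent over $\na{RCA_0}$ to weak weak K\"onig's lemma, $\ax{WWKL}$, and hence to the existence of 1-random sequences \cite{yu,yu:simpson}. Avigad, Dean, and Rute \cite{adr} found that the dominated convergence theorem, in the form $\ax{DCT'}$ in which the limit function is given, corresponds to 2-randomness together with $\Sigma_2$ collection. It is the second level of a hierarchy of principles $\ax{n\dash WWKL}$ that correspond to $n$-randomness.

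Results like these identify the points that are good enough for a convergence theorem. Here we answer two further questions. Is there a best point? And how hard is it to produce a worst instance?

To make the first question precise, let $C$ and $K$ denote plain and prefix-free Kolmogorov complexity, and put $t_n(X) = 2^{n - K(X \rest n)}$. Consider the series $\sum f_n$ as above in which the $f_n$ are uniformly lower semicomputable and $f_n$ depends only on the first $n$ bits. By the coding theorem, $\sum t_n$ is termwise the largest of these, up to a constant factor, and it converges exactly at the 1-random points \cite{miller:yu:08}. One writes $X \leq_K Y$ if
\[
 K(X \rest n) \leq K(Y \rest n) + O(1),
\]
that is, if $t_n(Y) = O(t_n(X))$, and one defines $\leq_C$ in the same way from $C$ \cite{dhl}. These are standard ways of saying that $Y$ is at least as random as $X$. They refine the hierarchy above, since Miller and Yu \cite{miller:yu:08} proved that $n$-randomness is closed upward under both. Their work left open whether the resulting degree structures have maximal elements; see also \cite{barmpalias,miller:nies}. The natural candidates are among the points supplied by $\ax{DCT'}$. A 2-random sequence has maximal complexity at infinitely many lengths, and only countably many sequences lie $K$-above it \cite{miller:09}.

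Our first main result is that \emph{there is no maximal $K$-degree and no maximal $C$-degree} (Theorem~\ref{no:max:thm}). For random points the improvement is uniform. There is a computable map $\Psi$ such that, for every 1-random $X$, the complexity of $\Psi(X) \rest n$ is never more than a constant below that of $X \rest n$, and infinitely often exceeds it by $(1 - o(1)) \log n$. No larger gain is possible (Theorem~\ref{uniform:thm}).

The second question concerns martingales, for which there is no computable worst instance. Ville \cite{ville} proved that Doob's theorem is sharp: for every null set there is a nonnegative martingale that is unbounded along each of its elements. Any set of PA degree computes such a martingale for the null set of sequences that are not 1-random. It therefore belongs to $\High$, the class of oracles $A$ such that every sequence that is computably random relative to $A$ is 1-random. Franklin, Stephan, and Yu \cite{fsy} left open whether this class has any other members. Greenberg, Miller, and Nies \cite{gmn} approached the problem through related properties, including the continuous covering property and its strong form, which concern subtrees of positive measure. They separated the continuous covering property from PA degree, but the position of $\High$ remained undetermined.

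Our second main result is that \emph{every null set, however complicated, is covered by a martingale that does not have PA degree} (Theorem~\ref{ville:thm}). We also prove that the strong continuous covering property does not imply membership in $\High$ (Corollary~\ref{strict:cor}). In reverse mathematics, it follows that Ville's theorem is strictly between $\ax{WWKL}$ and $\ax{WKL}$ and is incomparable with $\ax{DCT'}$. The same is true of the textbook theorem that for every null set some continuous monotone function has infinite derivative at all of its points.

We use the standard facts about complexity and randomness found in \cite{downey:hirschfeldt,nies}, and we follow \cite{adr,simpson} for second-order arithmetic. Section~\ref{degrees:section} treats the first question, and can be read independently of the rest. Section~\ref{martingale:section} constructs martingales that avoid the PA degrees, and Section~\ref{tree:section} compares martingales with trees. Section~\ref{reverse:section} draws the consequences for reverse mathematics.

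The closest predecessors of Section~\ref{degrees:section} are the theorem of Miller and Yu \cite{miller:yu:11} that every 1-random has another 1-random strictly $K$-\emph{below} it, and the theorem of Lewis and Barmpalias \cite{lewis:barmpalias} that computable Lipschitz reducibility has no maximal degree. Strictness for that reducibility does not entail any gain in complexity. Our map reverses one step of a walk at its first maximum, a device familiar from the symmetric chain decomposition of the Boolean lattice \cite{greene:kleitman}.

Sections~\ref{martingale:section} and \ref{tree:section} use variants of amoeba forcing. The pattern of argument, in which compactness either forces divergence or yields an effective search, is used to avoid PA degrees by Liu \cite{liu} and in \cite{gmn}. What we add is the use of arbitrary bounded densities as side conditions. Principles about subtrees that lie between $\ax{WWKL}$ and $\ax{WKL}$ appear in \cite{barmpalias:wang,gmn}. For later work on the randomness axioms of \cite{adr}, see \cite{astor,belanger,nies:shafer}.

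\section{Rates of convergence and degrees of randomness}
\label{degrees:section}

Throughout this section $J$ stands for either $C$ or $K$, and logarithms are to base $2$. If a fixed algorithm computes $x$ from $y$ and a bounded number of advice bits, then $J(x) \leq J(y) + O(1)$. Also $J(x0^i) \leq J(x) + 2 \log (i+1) + O(1)$. We need one more standard estimate.

\begin{lemma}
\label{count:lemma}
There is a constant $c$ such that, for every string $x$ and every $d \in \omega$, at most $2^{2d + c}$ strings $r$ satisfy $J(x,r) \leq J(x) + d$.
\end{lemma}

\begin{proof}
For $K$, the coding theorem gives $\sum_r 2^{-K(x,r)} = O(2^{-K(x)})$, which suffices. For $C$, put $a = C(x) + d$ and suppose there are at least $2^t$ strings $r$ with $C(x,r) \leq a$. Fewer than $2^{a+1-t}$ strings share this property of $x$, and they can be enumerated given $a$ and $t$. Describe $x$ by a self-delimiting code for $t$, followed by the index of $x$ written with exactly $a + 1 - t$ bits. The number $a$ can be recovered from this description, so $C(x) \leq a - t + 2 \log(t+1) + O(1)$. Hence $t \leq 2d + O(1)$.
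\end{proof}

The idea behind $\Psi$ is to replace an occurrence of $0^k v$ by $v 0^k$, so that the information in $v$ arrives $k$ places early. This has to be done infinitely often, in such a way that all the changes in any initial segment can be undone with a bounded amount of advice.

Divide the positions into consecutive \emph{blocks}. For $k \geq 1$, block $k$ consists of $k^4 2^k$ consecutive \emph{cells}, each of length $k^2 + k$. If position $n$ lies in block $k$, then $\log n = k + O(\log k)$ as $k \to \infty$. Given a sequence $X$, a cell of block $k$ has \emph{value} $1$ if it reads $0^k v$, and value $-1$ if it reads $v 0^k$, where in both cases $v$ is a string of length $k^2$ that begins with $1$. Every other cell has value $0$.

Let $w_t$ be the sum of the values of the first $t$ cells of the block, so that $w_0 = 0$. Call the block \emph{bad} if $\max_t w_t = 0$. Otherwise, let $t$ be least such that $w_t$ is maximal, and call the $t$th cell the \emph{pivot} of the block. The pivot has value $1$, so it reads $0^k v$. Define $\Psi(X)$ by replacing each pivot $0^k v$ with $v 0^k$ and leaving everything else alone. Then $\Psi$ is a total computable map on $2^\omega$.

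\begin{lemma}
\label{bad:lemma}
The set $B_k$ of sequences whose $k$th block is bad has $0 < \mu(B_k) \leq k^{-2}$.
\end{lemma}

\begin{proof}
A block of zeros is bad. The cells are independent, and each takes the values $1$ and $-1$ with probability $2^{-k-1}$ apiece. So the number $\nu$ of cells with nonzero value is binomial with parameters $k^4 2^k$ and $2^{-k}$, and $\mathbb{E}[1/(\nu+1)] \leq k^{-4}$. By the reflection principle, the conditional probability of $B_k$ given $\nu$ is $\binom{\nu}{\lfloor \nu/2 \rfloor} 2^{-\nu} \leq (\nu+1)^{-1/2}$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}
\label{locate:lemma}
Suppose the pivot of a block is replaced by any cell of value $-1$. Then its location can be computed from any initial segment of the modified sequence that contains the whole of the new cell.
\end{lemma}

\begin{proof}
Let the pivot be the $t$th cell, and let $(w'_s)$ be the new partial sums. For $s < t$ we have $w'_s = w_s \leq w_t - 1$, with equality when $s = t-1$. For $s \geq t$ we have $w'_s = w_s - 2 \leq w_t - 2$. So among the partial sums that can be read from the initial segment, the last maximal one has index $t - 1$.
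\end{proof}

\begin{lemma}
\label{decode:lemma}
Suppose $X$ has finitely many bad blocks, and let $Y = \Psi(X)$. Then $X \leq_J Y$. Moreover, if the pivot of block $k$ begins at position $p$, then
\begin{equation}
\label{ahead:eq}
 J(X \rest (p + i + k)) \leq J(Y \rest (p + i)) + O(1) \qquad (0 \leq i \leq k^2),
\end{equation}
with a constant independent of $k$ and $i$.
\end{lemma}

\begin{proof}
Build the list of bad blocks into the decoding algorithm. Given $Y \rest n$, use Lemma~\ref{locate:lemma} to restore all the completed blocks. For the block containing position $n$, take two bits of advice saying whether its pivot has been completed, contains position $n$, or neither. In the first case, apply Lemma~\ref{locate:lemma} once more. In the third there is nothing to restore. In the second, $n = p + i$, where $p$ is the start of the current cell, and $Y \rest n$ displays the first $\min(i,k^2)$ bits of $v$. Since $X$ reads $0^k v$ from position $p$ on, this determines $X \rest n$, and it determines $X \rest (n + k)$ when $i \leq k^2$.
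\end{proof}

\begin{theorem}
\label{uniform:thm}
Let $X$ be 1-random. For both $J = C$ and $J = K$, we have $X \leq_J \Psi(X)$ and
\[
 \limsup_{n \to \infty} \frac{J(\Psi(X) \rest n) - J(X \rest n)}{\log n} = 1.
\]
No sequence in place of $\Psi(X)$ gives a larger value.
\end{theorem}

\begin{proof}
By Lemma~\ref{bad:lemma}, the sets $B_k$ form a Solovay test, so Lemma~\ref{decode:lemma} applies. Since $X$ is 1-random, $J(X \rest n) = n + O(\log n)$. Hence, for the pivot of block $k$,
\[
 J(X \rest (p + k^2 + k)) - J(X \rest p) \geq k^2 - O(k).
\]
The left side is a sum of $k + 1$ increments over intervals of length $k$, so one of these increments is at least $k - O(1)$. By (\ref{ahead:eq}), there is an $n$ in block $k$ with
\[
 J(\Psi(X) \rest n) - J(X \rest n) \geq k - O(1) = (1 - o(1)) \log n.
\]
For the upper bound, every $Y$ has $K(Y \rest n) \leq n + (1 + o(1)) \log n$ and $C(Y \rest n) \leq n + O(1)$. On the other hand, $K(X \rest n) \geq n - O(1)$, and hence $C(X \rest n) \geq n - (1 + o(1)) \log n$.
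\end{proof}

For an arbitrary sequence, $\Psi$ may fail because there are too many bad blocks, or because the pivots carry too little information. In either case there is room to insert new information.

\begin{theorem}
\label{no:max:thm}
Let $J$ be $C$ or $K$. For every $X \in 2^\omega$ there is a $Y$ such that $X \leq_J Y$ and $Y \not\leq_J X$.
\end{theorem}

\begin{proof}
First suppose that $X$ has infinitely many bad blocks. Put
\[
 M(\sigma) = 1 + \sum_{k \geq 1} \frac{2}{k(k+1)} \cdot \frac{\mu(B_k \mid [\sigma])}{\mu(B_k)}.
\]
This is a computable function with rational values, with $M(\emptyset) = 3$ and $2M(\sigma) = M(\sigma 0) + M(\sigma 1)$. If $b(\sigma)$ is the number of completed bad blocks in $\sigma$, then $M(\sigma) \geq 1 + b(\sigma)$ by Lemma~\ref{bad:lemma}. Let $g(\sigma) = \lfloor \log(1 + b(\sigma)) \rfloor$.

To each pair of strings $(\sigma,r)$ with $|r| = g(\sigma)$ we computably assign a closed rational interval $I(\sigma,r)$ of length
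\[
 2^{-|\sigma| - |r|} M(\sigma)/3 \geq 2^{-|\sigma|}/3.
\]
Start with $I(\emptyset,\emptyset) = [0,1]$, and subdivide $I(\sigma,r)$ among the pairs $(\sigma j,r')$ with $j \in \{0,1\}$ and $r' \supseteq r$; the lengths add up correctly. Given $R \in 2^\omega$, let $Y$ be a binary expansion of a point common to all the intervals $I(X \rest n, R \rest g(X \rest n))$. The closed dyadic interval determined by $Y \rest n$ meets at most five intervals $I(\sigma,r)$ with $|\sigma| = n$. Hence
\[
 J(X \rest n, R \rest g(X \rest n)) \leq J(Y \rest n) + O(1),
\]
and in particular $X \leq_J Y$. Now choose $R$ by finite extensions. Given an initial segment $r$ and a number $d$, take $n$ with $g(X \rest n) > |r| + 2d + c$. By Lemma~\ref{count:lemma}, some $r' \supseteq r$ of length $g(X \rest n)$ has $J(X \rest n, r') > J(X \rest n) + d$. Doing this for every $d$ ensures that $Y \not\leq_J X$.

Now suppose that $X$ has finitely many bad blocks. If $\Psi(X) \not\leq_J X$, Lemma~\ref{decode:lemma} finishes the proof. Otherwise, by (\ref{ahead:eq}), there is a constant $b \geq 1$ such that every pivot satisfies
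\[
 J(X \rest (p+i+k)) \leq J(X \rest (p+i)) + b \qquad (0 \leq i \leq k^2).
\]
Write $x = X \rest p$, and let the pivot be $0^k v$. Stepping back $k$ places at a time until we reach its initial run of zeros, we obtain
\begin{equation}
\label{flat:eq}
 J(X \rest (p+i)) \leq J(x) + 2 \log(i+1) + bi/k + O(1) \qquad (0 \leq i \leq k^2 + k).
\end{equation}
In particular, the number $a = J(x,v)$ is at most $J(x) + O(k)$, and it has $O(k)$ binary digits. Given $x$, we can compute $v$ from $a$ and the index of $v$ in the enumeration of $\{ r : J(x,r) \leq a \}$. By Lemma~\ref{count:lemma}, this index also has $O(k)$ digits. So, for large $k$, there is a string $e$ of length $\lfloor k^2/2 \rfloor$ such that a fixed algorithm computes $v$ from $x$ and $e$.

Let $l = k^2 - 1 - |e|$. By Lemma~\ref{count:lemma}, for each $i \leq l$ the proportion of strings $r$ of length $l$ with $J(x, r \rest i) \leq J(x) + i/4$ is at most $2^{c - i/2}$. The sum of these bounds over all $i$ beyond some constant is less than $1$. So we can choose $r$ of length $l$ with
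\begin{equation}
\label{steep:eq}
 J(x, r \rest i) \geq J(x) + i/4 - O(1) \qquad (0 \leq i \leq l).
\end{equation}
Fix $k_0 \geq 32b$ beyond all the bad blocks, and large enough for these choices to be possible. Form $Y$ from $X$ by replacing the pivot of each block $k \geq k_0$ with $1 r e 0^k$, which is a cell of value $-1$.

The completed new cells in $Y \rest n$ can be restored from left to right, with advice as in Lemma~\ref{decode:lemma}. Indeed, Lemma~\ref{locate:lemma} locates the next one, $x$ is then known, and $x$ and $e$ yield $v$. Thus $J(X \rest n) \leq J(Y \rest n) + O(1)$ unless $n = p + i$ for one of the new cells, with $0 < i < k^2 + k$. In that case the same procedure computes $x$ and $r \rest \min(i-1,l)$, and $\min(i-1,l) \geq i/4 - 1$. By (\ref{flat:eq}) and (\ref{steep:eq}),
\[
 J(Y \rest n) - J(X \rest n) \geq i/32 - 2 \log(i+1) - O(1).
\]
The right side is bounded below, so $X \leq_J Y$. Taking $i = k^2$ and letting $k$ grow shows that $Y \not\leq_J X$.
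\end{proof}

Although the $K$-cone above a 2-random is countable, it is as rich as that allows.

\begin{corollary}
Let $X$ be $n$-random, where $n \geq 1$. Every countable partial order embeds into the $K$-degrees and into the $C$-degrees above $X$, by means of $n$-random sequences that are Turing equivalent to $X$.
\end{corollary}

\begin{proof}
For a computable set $S$, let $X_S$ result from applying $\Psi$ only to the blocks with index in $S$. Then $X_S \equiv_T X$. If $S \setminus T$ is finite, undoing the changes in the blocks of $T \setminus S$ shows that $X_S \leq_J X_T$. If $k \in S \setminus T$, the proof of Theorem~\ref{uniform:thm} gives an $m$ in block $k$ with $J(X_S \rest m) \geq J(X \rest m) + k - O(1)$, whereas $X_T \rest m$ is computable from $X \rest m$. So $X_S \leq_J X_T$ if and only if $S \setminus T$ is finite. The computable sets modulo finite differences form a countable atomless Boolean algebra, into which every countable partial order embeds. Finally, $X \leq_K X_S$, so $X_S$ is $n$-random by \cite{miller:yu:08}.
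\end{proof}

\section{Martingales and null sets}
\label{martingale:section}

A \emph{martingale} is a function $M$ from binary strings to the nonnegative reals such that $2M(\sigma) = M(\sigma 0) + M(\sigma 1)$. It \emph{succeeds} on $X$ if $\sup_n M(X \rest n) = \infty$. A sequence is \emph{computably random relative to $A$} if no $A$-computable martingale succeeds on it; by a theorem of Schnorr, it is enough to consider martingales that are $A$-computable as functions into $\mathbb{Q}$. Ville's inequality states that the proportion of extensions of $\sigma$ along which $M$ reaches $q$, from $\sigma$ onward, is at most $M(\sigma)/q$. A set has \emph{PA degree} if and only if it computes a function $d : \omega \to \{0,1\}$ with $d(e) \neq \varphi_e(e)$ whenever $\varphi_e(e)$ converges.

Let $\HH$ be the set of measurable functions $h : 2^\omega \to [0,1]$, modulo null sets, and let $\bar h(\sigma)$ be the average of $h$ over the cylinder $[\sigma]$. By the Radon--Nikodym theorem, $h \mapsto \bar h$ identifies $\HH$ with the set of martingales bounded by $1$. This is an effectively closed subset of the Hilbert cube, and we give $\HH$ the resulting compact topology. Suppose a subset of $\HH$ is defined by a computable list of nonstrict rational linear inequalities in the coordinates $\bar h(\sigma)$. By effective compactness, the assertion that it is covered by a given $\Sigma^{0,Z}_1$ open set is $\Sigma^{0,Z}_1$, uniformly in an index for the open set.

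The next proof plays this topology against the $L^1$ norm. The first provides compactness, and the second lets us approximate an arbitrary element of $\HH$ by a finite object.

\begin{theorem}
\label{ville:thm}
Let $N \subseteq 2^\omega$ be any null set, and suppose $Z$ does not have PA degree. Then there is a rational-valued martingale $M$ that succeeds on every element of $N$, such that $M \oplus Z$ does not have PA degree.
\end{theorem}

\begin{proof}
The set of all tails of elements of $N$ is null, so it is contained in an open set $U$ with $\mu(U) < 1/2$. It is enough to construct a rational-valued martingale $L$ such that $L(\emptyset) = 1/2$, $L(\sigma) \geq 1$ whenever $[\sigma] \subseteq U$, and $L \oplus Z$ does not have PA degree. To see this, parse any string as $\sigma_1 \cdots \sigma_j \rho$, where each $\sigma_i$ is a minimal string with $L(\sigma_i) \geq 1$ and $\rho$ has no such initial segment. Put
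\[
 M(\sigma_1 \cdots \sigma_j \rho) = 2L(\sigma_1) \cdots 2L(\sigma_j) \cdot 2L(\rho).
\]
This is a martingale computable from $L$. Every element of $N$ is an infinite concatenation of strings $\sigma_i$, and $M$ at least doubles across each of them.

A \emph{finite martingale} of height $k$ is a rational-valued function $s$ on the strings of length at most $k$ that satisfies the martingale equation. Say that $s$ \emph{dominates} $g \in \HH$ if $s(\sigma) > \bar g(\sigma)$ throughout the domain of $s$. A \emph{condition} is a pair $(s,g)$ such that $s$ dominates $g$. No effectivity is required of $g$. A condition $(s',g')$ extends $(s,g)$ if $s' \supseteq s$ and $g' \geq g$.

We build a sequence of successively stronger conditions, beginning with $s(\emptyset) = 1/2$ and $g = 1_U$, and let $L$ be the union of the finite martingales. Since the inequalities are strict, the height of a condition can always be increased, so we can make $L$ total. If $[\sigma] \subseteq U$, then $L(\sigma) > 1$. It remains to show that, given a condition $(s,g)$ and a Turing functional $\Phi$, some extension prevents $\Phi^{L \oplus Z}$ from witnessing that $L \oplus Z$ has PA degree.

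Let $s$ have height $k$, and choose a rational $\eps > 0$ such that $\bar g(\sigma) + 3 \cdot 2^k \eps < s(\sigma)$ throughout the domain of $s$. Choose $g_0 \in \HH$ with rational values, depending on finitely many bits, such that $\int |g - g_0| < \eps$. The set
\[
 H = \Big\{ h \in \HH : h \geq g_0 \text{ and } \int (h - g_0) \leq \eps \Big\}
\]
is defined by a computable list of nonstrict inequalities, and it contains $\max(g,g_0)$. For $e \in \omega$ and $i \in \{0,1\}$, call $(e,i)$ \emph{unavoidable} if every $h \in H$ is dominated by some finite martingale $s' \supseteq s$ with $\Phi^{s' \oplus Z}(e) = i$. Being dominated by $s'$ is an open condition on $h$, so the set of unavoidable pairs is c.e.\ in $Z$.

Suppose first that for every $e$ there is an $i$ such that $(e,i)$ is unavoidable. Let $d(e)$ be the first such $i$ to be found. Since $d \leq_T Z$, there is an $e$ with $d(e) = \varphi_e(e)$. Some $s' \supseteq s$ dominates $\max(g,g_0)$ and has $\Phi^{s' \oplus Z}(e) = d(e)$. The extension $(s',g)$ then guarantees that $\Phi^{L \oplus Z}(e) = \varphi_e(e)$.

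Otherwise, there is an $e$ such that neither $(e,0)$ nor $(e,1)$ is unavoidable. Let $h_0, h_1 \in H$ be witnesses, and put $g' = \max(g,h_0,h_1)$. Then
\[
 0 \leq g' - g \leq |g_0 - g| + (h_0 - g_0) + (h_1 - g_0),
\]
so $\int (g' - g) \leq 3\eps$, and $(s,g')$ is a condition. The finite martingale of any further extension dominates both $h_0$ and $h_1$. Hence $\Phi^{L \oplus Z}(e)$ can be neither $0$ nor $1$.
\end{proof}

\begin{corollary}
\label{high:cor}
$\High$ contains a set that does not have PA degree. In fact, there is such a set $A$ with the property that every sequence that is computably random relative to $A$ is $n$-random for all $n$.
\end{corollary}

\begin{proof}
Take $Z = \emptyset$, and let $N$ consist of the sequences that fail to be $n$-random for some $n$.
\end{proof}

By contrast, there is a lower semicomputable martingale such that every martingale that majorizes it has PA degree \cite{gmn}. The construction above only has to majorize martingales that have densities.

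To obtain lower bounds, we extract a combinatorial object from a martingale. Let $\delta \in (0,1)$ be rational and let $c \in \omega$. A \emph{$(\delta,c)$-table} is a function $F$ that lists
\begin{itemize}
\item for each $n \geq c$, a set $F(n)$ of at least $\delta 2^n$ strings of length $n$, and
\item for each $\sigma \in F(n)$ and $m \geq n$, a set $F(\sigma,m)$ of at least $\delta 2^{m-n}$ extensions of $\sigma$ of length $m$,
\end{itemize}
such that every string $\tau$ in any of these sets has $K(\tau) \geq |\tau| - c$. The first half of the next proof is the usual covering argument for such highness notions; compare \cite{bienvenu:miller,fsy}.

\begin{lemma}
\label{table:lemma}
Each of the following implies that $A$ computes a table:
\begin{enumerate}
\item Some $A$-computable martingale succeeds on every $A$-computable sequence that is not 1-random.
\item $A \in \High$.
\end{enumerate}
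\end{lemma}

\begin{proof}
Call a string \emph{safe} for $M$ if $M < 1$ on all of its initial segments, itself included. We claim that there are an $A$-computable martingale $M$, a safe string $\rho$, and a number $c$ such that every safe $\tau \supseteq \rho$ has $K(\tau) \geq |\tau| - c$.

Suppose not. In case (1), scale the given martingale so that $M(\emptyset) < 1$. An $A$-effective search then produces safe strings $\rho_0 \subseteq \rho_1 \subseteq \cdots$ with $K(\rho_j) < |\rho_j| - j$, and their union contradicts the hypothesis. In case (2), choose the $\rho_j$ in the same way, but noneffectively, starting from $M = 0$. Before each step, add to $M$ a positive rational multiple of the next rational-valued $A$-computable martingale, small enough that the current string remains safe. The union is computably random relative to $A$ but not 1-random. This proves the claim.

We may assume $c \geq |\rho|$. Fix a rational $q$ with $M(\rho) < q < 1$. By Ville's inequality, $M$ stays below $q$ from $\rho$ onward along a proportion at least $1 - M(\rho)/q$ of the extensions $\sigma$ of $\rho$ of length $n$. For each such $\sigma$, a proportion at least $1 - q$ of its extensions of length $m$ are safe. All these sets are uniformly c.e.\ in $A$. For a sufficiently small $\delta$, we get a table by enumerating each of them until it reaches the required size.
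\end{proof}

The following is known in substance \cite{bienvenu:porter,fsy}, but the proof is short.

\begin{proposition}
\label{null:prop}
The set of oracles that compute a table is null.
\end{proposition}

\begin{proof}
Otherwise there are $\Phi$, $\delta$, $c$, and a rational $\eps > 0$ such that $\Phi^A$ is a $(\delta,c)$-table for a set of oracles $A$ of measure greater than $\eps$. We may assume that $\Phi^A(n)$, when defined, is always a set of at least $\delta 2^n$ strings of length $n$. For $n \geq c$, enumerate a set $W_n$ as follows. Whenever we find a clopen set of oracles of measure at least $\eps$ on which $\Phi^A(n)$ is defined and disjoint from the current $W_n$, add a string that belongs to $\Phi^A(n)$ for a proportion at least $\delta$ of these oracles. Such a string exists by averaging.

The oracles accounted for at different steps are disjoint, so $|W_n| \leq 1/(\delta\eps)$. Hence every $\tau \in W_n$ has $K(\tau) \leq 2 \log n + O(1)$. But since the process stops, $W_n$ meets $\Phi^A(n)$ for some $A$ such that $\Phi^A$ is a $(\delta,c)$-table. For large $n$, this is a contradiction.
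\end{proof}

\section{Martingales and trees of positive measure}
\label{tree:section}

Write $[T]$ for the set of paths through an infinite binary tree $T$, and call $T$ \emph{everywhere positive} if $\mu([T] \cap [\sigma]) > 0$ for all $\sigma \in T$. An oracle $A$ has the \emph{strong continuous covering property} \cite{gmn} if every $\Pi^0_1$ set of positive measure contains $[T]$ for some $A$-computable everywhere positive tree $T$.

For this it is enough that $A$ compute one everywhere positive tree $T$ whose paths are all 1-random. Indeed, let $P$ be a $\Pi^0_1$ set of positive measure. By Ku\v{c}era's theorem \cite{kucera}, every 1-random has a tail in $P$. By the Baire category theorem in $[T]$, there are $\sigma \in T$ and $k \leq |\sigma|$ such that deleting the first $k$ bits maps $[T] \cap [\sigma]$ into $P$, and this gives the required tree. In particular, every member of $\High$ has the property: in case (2) of Lemma~\ref{table:lemma}, take the tree of safe strings comparable with $\rho$. We now show that the converse fails.

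\begin{theorem}
\label{tree:thm}
There is an everywhere positive tree $T$, all of whose paths are 1-random, that computes no table.
\end{theorem}

A \emph{stem} of height $u$ is a nonempty finite tree $S$ whose leaves all have length $u$, and $[S]$ denotes the union of the cylinders of its leaves. A stem \emph{end-extends} $S$ if its strings of length at most $u$ are exactly those of $S$. A computation with oracle $S$ may only ask about strings of length at most $u$. For a measurable set $R$, let $T(R) = \{ \sigma : \mu(R \cap [\sigma]) > 0 \}$, and let $T_u(R)$ be its restriction to length at most $u$. Say that $R$ \emph{supports} $S$ if $S \subseteq T(R)$, and that $h \in \HH$ supports $S$ if $\{h > 0\}$ does. The latter just says that $\bar h$ is positive on the leaves of $S$, which is an open condition.

\begin{lemma}
\label{height:lemma}
Let $\mathcal R$ be the family of measurable subsets $R$ of a measurable set $E$ that satisfy a given finite list of inequalities $\mu(R \cap [\sigma]) \geq a_\sigma$. If every member of $\mathcal R$ supports a stem from a collection $\mathcal S$, then finitely many stems from $\mathcal S$ suffice.
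\end{lemma}

\begin{proof}
The functions $h \in \HH$ with $h \leq 1_E$ and $\int_{[\sigma]} h \geq a_\sigma$ form a compact set. Each has $\{h > 0\} \in \mathcal R$, and so supports a stem from $\mathcal S$. Take a finite subcover.
\end{proof}

To prove Theorem~\ref{tree:thm}, we use conditions $(u,Q,\eps)$, where $u \in \omega$, $Q$ is a measurable set of positive measure, and $\eps > 0$ is rational. A condition $(u',Q',\eps')$ extends $(u,Q,\eps)$ if
\[
 u' \geq u, \quad Q' \subseteq Q, \quad T_u(Q') = T_u(Q), \quad \mu(Q \setminus Q') + \eps' \leq \eps.
\]
We begin with a closed set of 1-randoms, and let $T$ be the union of the stems $T_u(Q)$. So every path through $T$ is 1-random. At each stage we first increase $u$, and then decrease $\eps$ so that
\begin{equation}
\label{budget:eq}
 \eps < \mu(Q \cap [\sigma]) \quad \text{for all } \sigma \in T_u(Q).
\end{equation}
The intersection of all the sets $Q$ then has positive measure in $[\sigma]$ for each $\sigma \in T$. Almost every point of this intersection is a path through $T$, so $T$ is everywhere positive.

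Now fix a condition $(u,Q,\eps)$ satisfying (\ref{budget:eq}), a functional $\Phi$, and parameters $\delta$ and $c$. We need an extension that guarantees that $\Phi^T$ is not a $(\delta,c)$-table. We may assume that $\Phi$ only returns sets of the size and shape required in a table. Say that a stem $S$ \emph{hits} a set $D$ of strings if $\Phi^S(\sigma,m)$ meets $D$ for some $m \geq n \geq c$ and $\sigma \in \Phi^S(n)$. Write $\ell(R) = \mu(Q \setminus R)$. By (\ref{budget:eq}), if $R \subseteq Q$ and $\ell(R) < \eps$, then $(v,R,\eps')$ extends our condition for all $v \geq u$ and all small $\eps'$. So if there is no extension of the kind we need, both of the following hold.
\begin{enumerate}
\item[(a)] If $S \subseteq T(Q)$ end-extends $T_u(Q)$ and $\ell([S]) < \eps$, then $S$ does not hit $\{ \tau : K(\tau) < |\tau| - c \}$.
\item[(b)] Let $R \subseteq Q$, $\ell(R) < \eps$, $v \geq u$, and $\alpha > 0$. Let $w$ be a number $n \geq c$, or a pair $(\sigma,m)$ with $\sigma \in \Phi^{T_v(R)}(n)$ and $m \geq n \geq c$. Then $R$ supports a stem $S$ that end-extends $T_v(R)$, such that $\ell([S]) < \ell(R) + \alpha$ and $\Phi^S(w)$ converges.
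\end{enumerate}
Indeed, if (a) fails we can pass to $Q \cap [S]$ and make $S$ a stem of $T$. If (b) fails, then $(v,R,\eps')$, for small $\eps'$, guarantees that $\Phi^T(w)$ diverges. We assume (a) and (b) and derive a contradiction.

Put $\eta = \eps/20$, and choose a clopen set $Q_0$ with $\mu(Q_0 \mathbin{\triangle} Q) < \eta$. Call a stem $S$ \emph{admissible} if it end-extends $T_u(Q)$ and $\mu(Q_0 \setminus [S]) < 15\eta$. The last inequality follows from $\ell([S]) \leq 14\eta$, and it implies $\ell([S]) < \eps$. Call a finite set $D$ of strings \emph{large} if every $h \in \HH$ with $\int_{Q_0} (1 - h) \leq \eta$ supports an admissible stem that hits $D$. By effective compactness, the collection of large sets is c.e.

\begin{lemma}
\label{large:lemma}
For every $\gamma \in (0,1)$ there is a large $D$ with $\sum_{\tau \in D} 2^{-|\tau|} \leq 2\gamma$.
\end{lemma}

\begin{proof}
Choose $t$ with $(1 - \gamma/2)^t < \delta$, and then $n \geq c$ with $1/(\delta 2^n) \leq \eta/t$. List the strings of length $n$ as $\sigma_1, \ldots, \sigma_{2^n}$. We define heights $u_1 < \cdots < u_{2^n + 1}$ and sets $D_i$ of extensions of $\sigma_i$. By (b) and Lemma~\ref{height:lemma}, we can choose $u_1$ so that every $R \subseteq Q$ with $\ell(R) \leq 6\eta$ supports a stem $S$ of height at most $u_1$ that end-extends $T_u(Q)$, has $\ell([S]) < 7\eta$, and makes $\Phi^S(n)$ converge.

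Suppose $u_i$ is defined. An \emph{$i$-head} is a stem $S \subseteq T(Q)$ of height $u_i$ that end-extends $T_u(Q)$, with $\ell([S]) \leq 11\eta$ and $\sigma_i \in \Phi^S(n)$. A \emph{filling} of $S$ is a measurable set $R \subseteq Q \cap [S]$ such that
\[
 \mu(R) \geq \mu(Q \cap [S]) - \eta/t \quad \text{and} \quad \mu(R \cap [\rho]) \geq \mu(Q \cap [\rho])/2 \text{ for each leaf $\rho$ of $S$}.
\]
Say that a set $D$ \emph{fails} for $S$ if some filling of $S$ supports no admissible stem that hits $D$. For $m \geq n$, let $D$ be a random set containing each extension of $\sigma_i$ of length $m$ independently with probability $\gamma$. We claim that, for each $i$-head $S$, the probability that $D$ fails for $S$ tends to $0$ as $m \to \infty$.

Suppose instead that it is at least $a > 0$ for arbitrarily large $m$, and let $S$ have $\Lambda$ leaves. For each failing $D$, fix a witnessing filling $R_D$. Choose a point uniformly from $Q \cap [\rho]$ for each leaf $\rho$, independently. Each $R_D$ contains all these points with probability at least $2^{-\Lambda}$. Consider the family of failing $D$ for which this happens. It has only finitely many possible values, so by Fubini's theorem some value $\DD$ with $\Pr(D \in \DD) \geq a 2^{-\Lambda}$ occurs for a set of choices of positive measure. It follows that $\bigcap_{D \in \DD} R_D$ has positive measure in every leaf of $S$.

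If $V$ is any set of at least $\delta 2^{m-n}$ extensions of $\sigma_i$ of length $m$, Chebyshev's inequality gives
\[
 \Pr(|D \cap V| < \gamma |V|/2) \leq 4/(\gamma \delta 2^{m-n}).
\]
For large $m$ this is less than $a 2^{-\Lambda}$, so some member of $\DD$ covers a proportion at least $\gamma/2$ of $V$. Applying this repeatedly, we find at most $t$ members of $\DD$ that leave fewer than $\delta 2^{m-n}$ extensions of $\sigma_i$ uncovered. The intersection $R$ of their fillings has $T_{u_i}(R) = S$ and $\ell(R) \leq 12\eta$. By (b), $R$ supports an admissible end-extension $S'$ of $S$ such that $\Phi^{S'}(\sigma_i,m)$ converges. The output has at least $\delta 2^{m-n}$ elements, so it meets one of the chosen sets $D$. But $R_D \supseteq R$ supports $S'$, contrary to the choice of $R_D$. This proves the claim.

There are finitely many $i$-heads, and $|D| \leq 2\gamma 2^{m-n}$ with probability at least $1/2$. So for some $m$ there is a set $D_i$ obeying this bound that fails for no $i$-head. By Lemma~\ref{height:lemma}, choose $u_{i+1} > u_i$ so that every filling of every $i$-head supports an admissible stem of height at most $u_{i+1}$ that hits $D_i$.

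The set $D = \bigcup_i D_i$ satisfies the required inequality. To see that it is large, let $h \in \HH$ have $\int_{Q_0}(1 - h) \leq \eta$, and put $R = Q \cap \{h > 0\}$. Then $\ell(R) \leq 2\eta$. Let $T^*$ be the tree of those $\rho \in T(Q)$ such that $\mu(R \cap [\rho']) \geq \mu(Q \cap [\rho'])/2$ for all $\rho' \subseteq \rho$. It is nonempty, it is contained in $T(R)$, and by averaging it has no dead ends. Summing over the minimal strings of $T(Q) \setminus T^*$ shows that $\ell([T^*]) \leq 2\ell(R) \leq 4\eta$.

Thus $\ell(R \cap [T^*]) \leq 6\eta$, so $R \cap [T^*]$ supports a stem $S$ as in the choice of $u_1$. In particular, $S \subseteq T^*$. Let $S_i$ be the stem whose leaves are the strings in $T^*$ of length $u_i$ that extend leaves of $S$. Each $S_i$ end-extends $S$ and has $\ell([S_i]) \leq 11\eta$, and the sets $[S_i]$ decrease. There are at least $\delta 2^n$ indices $i$ with $\sigma_i \in \Phi^S(n)$, so one of them satisfies $\mu([S_i] \setminus [S_{i+1}]) \leq \eta/t$.

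For this $i$, the stem $S_i$ is an $i$-head. The set
\[
 R' = Q \cap [S_i] \cap [T_{u_{i+1}}(R)]
\]
contains $Q \cap [S_{i+1}]$ and almost all of $R \cap [S_i]$, so it is a filling of $S_i$. Hence it supports an admissible stem of height at most $u_{i+1}$ that hits $D_i$. Since $T_{u_{i+1}}(R') \subseteq T(R)$, the function $h$ supports this stem too.
\end{proof}

We can now finish the proof of Theorem~\ref{tree:thm}. Although the construction in Lemma~\ref{large:lemma} is not effective, largeness is c.e. So for each $j \geq 1$ we can find, by searching, a large set $D^j$ with $\sum_{\tau \in D^j} 2^{-|\tau|} \leq 2 \cdot 4^{-j}$. By the Kraft--Chaitin theorem, $K(\tau) \leq |\tau| - j + O(1)$ for $\tau \in D^j$. Taking $h = 1_Q$ in the definition of largeness, we get an admissible stem $S \subseteq T(Q)$ that hits $D^j$. For large $j$ this contradicts (a), and the theorem is proved.

Together with Corollary~\ref{high:cor} and Lemma~\ref{table:lemma}, this yields:

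\begin{corollary}
\label{strict:cor}
The sets of PA degree form a proper subclass of $\High$, which is in turn a proper subclass of the sets with the strong continuous covering property.
\end{corollary}

\section{Converse theorems and reverse mathematics}
\label{reverse:section}

In second-order arithmetic, we take a \emph{null set} in $2^\omega$ or $[0,1]$ to be the intersection of a sequence $(G_i)$ of open sets with $\mu(G_i) \leq 2^{-i}$. As in \cite{adr}, an open set is given by a list of basic open sets, and the inequality is asserted of each finite union from the list. Thus a null set is a Martin-L\"of test relative to some set. A martingale is coded as a sequence of reals. Let $\ax{VILLE}$ be the statement ``for every null set in $2^\omega$, there is a martingale that succeeds on each of its elements.''

\begin{theorem}
\label{equiv:thm}
$\na{RCA_0}$ proves that these two statements are equivalent:
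\begin{enumerate}
\item $\ax{VILLE}$
\item ``For every null set $N \subseteq [0,1]$, there is a continuous nondecreasing function $f$ on $[0,1]$ such that $f'(x) = +\infty$ for every $x \in N$.''
\end{enumerate}
\end{theorem}

\begin{proof}
Let $I_\sigma$ be the closed dyadic interval corresponding to $\sigma$. Assume (2), and let $(G_i)$ define a null set in $2^\omega$. We may assume that the cylinders listed in each $G_i$ are disjoint. Replacing each $[\sigma]$ listed in $G_{i+1}$ by the open interval with the same center as $I_\sigma$ and twice the length, we get a null set in $[0,1]$ that contains $0.Y$ whenever $Y \in \bigcap_i G_i$. Take $f$ as in (2), and let $M(\sigma)$ be the slope of $f$ across $I_\sigma$. This is a martingale. Moreover, $M(Y \rest n)$ is a weighted average of at most two difference quotients of $f$ at $0.Y$, so it tends to infinity for $Y \in \bigcap_i G_i$.

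Conversely, assume (1), and let $N = \bigcap_i G_i \subseteq [0,1]$. Listing those $[\sigma]$ for which $I_\sigma$ lies inside one of the intervals of $G_i$ gives a null set that contains every binary expansion of every point of $N$. Let $M$ succeed on it, with $M(\emptyset) \leq 1$. Using rational approximations, form a sequence of sets $E_k$ of strings such that $M(\sigma) > 4^k$ for $\sigma \in E_k$, and $M(\sigma) \leq 4^k + 1$ for $\sigma \notin E_k$. Let $M_k$ be $M$ stopped on first entering $E_k$. Then $M_k$ is bounded by $2(4^k + 1)$. So there is, uniformly in $k$, a nondecreasing Lipschitz function $f_k : [0,1] \to [0,1]$ with $f_k(0) = 0$ and slope $M_k(\sigma)$ across each $I_\sigma$. The sum $f = \sum_k 2^{-k} f_k$ is continuous and nondecreasing.

If $Y$ is a binary expansion of $x \in N$, then for each $k$ it has a shortest initial segment $\sigma$ in $E_k$. The function $f_k$ is linear on $I_\sigma$ with slope greater than $4^k$, so all difference quotients of $f$ within $I_\sigma$ exceed $2^k$. If $x$ is not a dyadic rational, it is interior to $I_\sigma$. If it is, apply this to each of its expansions. In both cases $f'(x) = +\infty$.
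\end{proof}

We will use three facts from \cite{adr}. Over $\na{RCA_0}$, $\ax{WWKL}$ is equivalent to the existence of a 1-random relative to every set. More generally, $\ax{n\dash WWKL}$ is equivalent to $\Sigma_n$ collection together with the existence of an $n$-random relative to every set. Finally, $\ax{2\dash WWKL}$ is equivalent to $\ax{DCT'}$ and does not follow from $\ax{WKL}$.

\begin{theorem}
\label{reverse:thm}
Over $\na{RCA_0}$:
\begin{enumerate}
\item $\ax{WKL}$ implies $\ax{VILLE}$, and $\ax{VILLE}$ implies $\ax{WWKL}$.
\item $\ax{VILLE}$, together with all the principles $\ax{n\dash WWKL}$, does not imply $\ax{WKL}$.
\item The principles $\ax{n\dash WWKL}$, taken together, do not imply $\ax{VILLE}$.
\end{enumerate}
Both nonimplications are witnessed by $\omega$-models.
\end{theorem}

\begin{proof}
For (1), let $(G_i)$ define a null set. In the compact space $\prod_\sigma [0, 2^{|\sigma|+1}]$, impose the martingale equations, together with the conditions $M(\sigma) \geq 2^i$ for each $[\sigma]$ listed in $G_{2i}$. Any finitely many of these closed conditions are satisfied by
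\[
 M(\sigma) = \sum_{i \leq s} 2^i \mu(G_{2i,s} \mid [\sigma])
\]
for large $s$, where $G_{2i,s}$ is the union of the first $s$ cylinders of $G_{2i}$. By the Heine--Borel theorem, which follows from $\ax{WKL}$ \cite[Sections III.2 and IV.1]{simpson}, some $M$ satisfies all of them. This $M$ succeeds on $\bigcap_i G_i$.

Next, assume $\ax{VILLE}$, and let $M$ succeed on the universal Martin-L\"of test relative to a given set $X$. Recursively choose the bits of $Y$ so that $M(Y \rest (n+1)) < M(Y \rest n) + 2^{-n}$. Then $M$ is bounded along $Y$, so $Y$ is 1-random relative to $X$.

For (2), put $Z_0 = \emptyset$. Given $Z_j$ not of PA degree, apply Theorem~\ref{ville:thm} to the null set of sequences that fail, for some $n$, to be $n$-random relative to $Z_j$. This gives a rational-valued martingale $M_j$ such that $Z_{j+1} = M_j \oplus Z_j$ does not have PA degree. The sets computable from some $Z_j$ form an $\omega$-model of $\na{RCA_0}$ in which $\ax{WKL}$ fails. Every null set coded in the model is a Martin-L\"of test relative to some $Z_j$, so $M_j$ succeeds on it. Also, $M_j$ computes a sequence along which it never increases, and this sequence is $n$-random relative to $Z_j$ for every $n$. Hence the model satisfies $\ax{VILLE}$ and each $\ax{n\dash WWKL}$.

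For (3), we use a random model, as in \cite{yu:simpson}. By Fubini's theorem and Proposition~\ref{null:prop}, for almost every sequence $(A_j)$ of sets, each $A_j$ is $n$-random relative to the join of its predecessors for every $n$, and no finite join computes a table. The sets computable from finite joins form an $\omega$-model of $\na{RCA_0}$ and every $\ax{n\dash WWKL}$. If it satisfied $\ax{VILLE}$, some finite join would satisfy hypothesis (1) of Lemma~\ref{table:lemma}, and so would compute a table.
\end{proof}

\begin{corollary}
Over $\na{RCA_0}$, the statements of Theorem~\ref{equiv:thm} lie strictly between $\ax{WWKL}$ and $\ax{WKL}$, and they neither imply nor follow from $\ax{DCT'}$.
\end{corollary}

Theorem~\ref{tree:thm} separates properties of oracles. We have not shown that its construction can be iterated, and we leave open whether the subtree principles of \cite{gmn} imply $\ax{VILLE}$ over $\na{RCA_0}$. The diagram shows the place of Ville's theorem beside the hierarchy of \cite{adr}; none of the arrows can be reversed.

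\begin{center}
\begin{tikzpicture}[->, semithick]
 \node (RCA)   at (0,0)       {$\na{RCA_0}$};
 \node (WWKL)  at (0,1)       {$\ax{WWKL}$};
 \node (two)   at (-1.8,2)    {$\ax{2\dash WWKL}$};
 \node (three) at (-1.8,3)    {$\ax{3\dash WWKL}$};
 \node (dots)  at (-1.8,3.65) {$\vdots$};
 \node (V)     at (1.8,2)     {$\ax{VILLE}$};
 \node (WKL)   at (1.8,3.3)   {$\ax{WKL}$};
 \node (ACA)   at (0,4.6)     {$\ax{ACA}$};

 \draw (ACA) -- (dots);
 \draw (ACA) -- (WKL);
 \draw (three) -- (two);
 \draw (two) -- (WWKL);
 \draw (WKL) -- (V);
 \draw (V) -- (WWKL);
 \draw (WWKL) -- (RCA);
\end{tikzpicture}
\end{center}

\end{document}
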